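\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[Bottom of the spectrum and Fefferman's cone]{Bottom of the spectrum of K\"ahler--Einstein domains via Fefferman's cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The spectrum of a complete noncompact manifold $(M,g)$ reflects both its curvature and its geometry at infinity. The simplest instance is the lowest point of the spectrum,
\[
\lambda_0=\inf_{0\neq f\in C_c^1(M)}\frac{\int_M|\nabla f|^2}{\int_M f^2}.
\]
Curvature bounds it from above. Cheng \cite{Ch} showed that $\Ric\geq-(n-1)$ in real dimension $n$ forces $\lambda_0\leq(n-1)^2/4$. For a K\"ahler metric with K\"ahler form $\sqrt{-1}\,g_{i\bar j}dz_i\wedge d\bar z_j$ we use the conventions
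\[
\square=g^{i\bar j}\partial_i\partial_{\bar j},\qquad \Delta=2\square,\qquad |\nabla f|^2=2|\partial f|^2 .
\]
The sharp bound in this setting is due to Munteanu \cite{M}.

\begin{theorem}
A complete noncompact K\"ahler manifold of complex dimension $n$ with $\Ric\geq-(n+1)$ has $\lambda_0\leq n^2/2$.
\end{theorem}

To decide when such a bound is attained, one needs information at infinity. The model result is that of Lee \cite{Lee1}.

\begin{theorem}
A conformally compact $n$-manifold with $\Ric=-(n-1)g$ has $\lambda_0=(n-1)^2/4$, provided the Yamabe invariant of its conformal infinity is nonnegative.
\end{theorem}

S.-Y. Li and X. Wang \cite{LW} found a K\"ahler counterpart. Let $\rho$ be a defining function of a strictly pseudoconvex domain in $\mathbb{C}^n$ such that $u=-\log(-\rho)$ is the potential of a K\"ahler--Einstein metric, for instance that of Cheng and Yau \cite{CY}. They proved that $\lambda_0=n^2/2$ if the contact form $\sqrt{-1}\,\bar\partial\rho$ has nonnegative Webster scalar curvature (Theorem \ref{main} below). Their proof centers on the function
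\[
r=e^u\left(1-|\partial u|^2\right)
\]
and has three ingredients. A tensor calculation, related to earlier work of Li \cite{Li}, shows that $r$ is superharmonic. The formula of Li and Luk \cite{LL}, which comes from computing the Tanaka--Webster connection in coordinates, gives the boundary values of $r$. Finally, a theorem of Li and Tran \cite{LT} converts $r\geq0$ into the value of $\lambda_0$. The later work of F. Wang \cite{Wa} obtains the sign of $r$ along the same lines. See \cite{CC} for a recent survey of the subject.

In this note we give a short, self-contained proof. We keep Li and Wang's plan of applying the minimum principle to $r$, but replace both calculations by one observation: \emph{$-r$ is the squared length of the differential of a holomorphic function on a Ricci-flat K\"ahler manifold of signature $(n,1)$}. The manifold is Fefferman's cone $\mathbb{C}^*\times\Omega$ \cite{F}, and the function is the coordinate on $\mathbb{C}^*$. Superharmonicity is then Bochner's formula for a holomorphic function, and the boundary values are found by adding the diagonal entries of a connection matrix. Apart from basic K\"ahler geometry, we use only the definition of the Tanaka--Webster connection and the maximum principle.

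The cone is a standard tool in CR geometry (see \cite{H}). The frame we use along its boundary is familiar from CR tractor calculus \cite{GG}, and comparisons of the Tanaka--Webster connection with an ambient K\"ahler connection appear, for example, in \cite{RS}. Our contribution is to apply these ideas to the Li--Wang theorem.

Section 2 introduces the cone and shows that $r$ is superharmonic. Section 3 identifies $r$ on the boundary. The theorem is proved in Section 4.

\section{The cone over the domain}

Let $\Omega\subset\mathbb{C}^n$ be a smoothly bounded strictly pseudoconvex domain with boundary $\Sigma$. We take $n\geq2$, so that $\Sigma$ has a Webster curvature. Let $\rho\in C^3(\overline\Omega)$ be a defining function, negative in $\Omega$, and suppose that $u=-\log(-\rho)$ is the potential of a (smooth) K\"ahler metric $g_{i\bar j}=u_{i\bar j}$ on $\Omega$.

On $\mathbb{C}^*\times\overline\Omega$, with coordinates $z_0=t,z_1,\dots,z_n$, put
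\[
\Phi=|t|^2\rho,\qquad \tilde g=\Phi_{A\bar B}\,dz_A\otimes d\bar z_B,\qquad \langle V,W\rangle=\Phi_{A\bar B}V^A\overline{W^B}.
\]
Capital indices run from $0$ to $n$. We have
\[
\det[\Phi_{A\bar B}]=-|t|^{2n}J,\qquad\text{where}\quad J=-\det\begin{bmatrix}\rho&\rho_{\bar j}\\ \rho_i&\rho_{i\bar j}\end{bmatrix}.
\]
Over $\Omega$, differentiating $\log(-\Phi)=\log|t|^2-u$ twice gives
\begin{equation}\label{split}
\tilde g=(-\Phi)\left(g-\sigma\otimes\bar\sigma\right),\qquad \sigma=\frac{dt}{t}-\partial u .
\end{equation}
Hence $J=(-\rho)^{n+1}\det[g_{i\bar j}]>0$ in $\Omega$. On $\Sigma$, $J$ is a positive multiple of the determinant of the Levi form. So $\tilde g$ is a K\"ahler metric of signature $(n,1)$ which is nondegenerate and $C^1$ up to the boundary. We denote its Levi-Civita connection by $D$. Its Ricci tensor is $\widetilde{\Ric}_{A\bar B}=-(\log J)_{A\bar B}$.

\begin{lemma}\label{flat}
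If $g$ is Einstein, then $\tilde g$ is Ricci-flat.
\end{lemma}

\begin{proof}
The equation $\Ric=-cg$ says that $\log J+(n+1-c)u$ is pluriharmonic. If $c\neq n+1$, this function tends to $+\infty$ on all of $\Sigma$, or to $-\infty$ on all of $\Sigma$, which contradicts the maximum principle. So $\log J$ is pluriharmonic.
\end{proof}

Let $E=t\,\partial/\partial t$, and let $\xi$ be the $(1,0)$ vector field dual to $dt$. Since $E\Phi=\Phi$, for every $(1,0)$ vector $V$ we have
\begin{equation}\label{dual}
\langle V,E\rangle=V\Phi,\qquad \langle V,\xi\rangle=Vt .
\end{equation}
Everything will follow from three identities, valid for any complex vector $Y$ and any $(1,0)$ vector $V$:
\begin{equation}\label{key}
D_YE=Y^{1,0},\qquad D_V\xi=0,\qquad \langle E,D_Y\xi\rangle=0 .
\end{equation}
To check them, lower indices: $E_{\bar B}=\Phi_{\bar B}$ and $\xi_{\bar B}=\partial_{\bar B}\bar t$. The mixed Christoffel symbols vanish, so $D_AE_{\bar B}=\Phi_{A\bar B}$ and $D_A\xi_{\bar B}=0$. As $E$ is holomorphic, this gives the first two identities. The third follows from the first by differentiating $\langle E,\xi\rangle=t$.

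We now define
\[
r=-\langle\xi,\xi\rangle=-|dt|^2_{\tilde g}.
\]
Both $\xi$ and $r$ are $C^1$ up to the boundary, because $\tilde g^{-1}$ is. Since $dt=t(\sigma+\partial u)$, formula \eqref{split} shows that $r$ is independent of $t$ and that
\begin{equation}\label{r}
r=e^u\left(1-|\partial u|^2_g\right)\quad\text{in }\Omega .
\end{equation}

\begin{lemma}\label{super}
If $\tilde g$ is Ricci-flat, then $\square r\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Bochner's formula for the holomorphic function $t$ reads
\[
\widetilde\square\,|dt|^2_{\tilde g}=|Ddt|^2_{\tilde g}+\widetilde{\Ric}(\xi,\bar\xi).
\]
It uses only the Ricci identity, so it holds in any signature. The Hessian $Ddt$ is a symmetric tensor of type $(2,0)$. By the last identity in \eqref{key}, it vanishes when either argument is $E$. It therefore involves only $dz_1,\dots,dz_n$, and $|Ddt|^2_{\tilde g}\geq0$ by \eqref{split}. Again by \eqref{split}, the left side equals $-(-\Phi)^{-1}\square r$.
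\end{proof}

\section{The curvature of the boundary}

We recall the definition of the Webster curvature \cite{T,We}. Let $H$ be the bundle of $(1,0)$ vectors tangent to $\Sigma$, and let $\theta=\sqrt{-1}\,\bar\partial\rho|_\Sigma$. The Levi form on $H$ is $-\sqrt{-1}\,d\theta(Z,\overline W)=\rho_{i\bar j}Z^i\overline{W^j}$, and the Reeb field $T$ is determined by $\theta(T)=1$ and $d\theta(T,\cdot)=0$. Write $Y_H$ for the $H$-component of a vector $Y\in H\oplus\overline H\oplus\mathbb{C}T$. The Tanaka--Webster connection on $H$ is the unique connection $\nabla$ that preserves the Levi form and satisfies
\begin{equation}\label{TW}
\nabla_YZ=[Y,Z]_H\qquad\text{for }Y\in\overline H\oplus\mathbb{C}T .
\end{equation}
Let $\gamma$ be the trace of its connection matrix in a smooth local frame $Z_1,\dots,Z_{n-1}$. The Webster Ricci tensor is $d\gamma(Z,\overline W)$ for $Z,W\in H$, and the scalar curvature $\mathcal{R}_\theta$ is its trace with respect to the Levi form.

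Since $\rho$ is only $C^3$, connection forms are only continuous, and we take their exterior derivatives in the sense of distributions. For $d\gamma(Z,\overline W)$ this agrees with the classical meaning, because $\theta$ is $C^2$ and so $\gamma$ is $C^1$ on $H\oplus\overline H$.

\begin{lemma}\label{bdry}
If $\tilde g$ is Ricci-flat, then $\mathcal{R}_\theta=n(n-1)\,r$ on $\Sigma$.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $\{1\}\times\Sigma$. There
\[
\langle E,E\rangle=0,\qquad\langle E,\xi\rangle=1,\qquad\langle\xi,\xi\rangle=-r .
\]
By \eqref{dual}, $H$ is the orthogonal complement of $E$ and $\xi$, and $\tilde g$ restricts to the Levi form on $H$. Thus $E,\xi,Z_1,\dots,Z_{n-1}$ is a frame for the $(1,0)$ tangent bundle of the cone along $\Sigma$. The vector $X=\xi+rE$ satisfies $Xt=0$, $X\rho=1$ and $X\perp H$. Hence $T=\sqrt{-1}(X-\overline X)$, and every complex vector $Y$ tangent to $\Sigma$ has
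\begin{equation}\label{Y}
Y^{1,0}=Y_H+\sqrt{-1}\,\theta(Y)(\xi+rE).
\end{equation}

Let $\pi$ be the orthogonal projection onto $H$. Let $Z$ be a section of $H$ and $Y$ a section of $\overline H\oplus\mathbb{C}T$. Since $D$ is torsion free and preserves types, $D_YZ=[Y,Z]^{1,0}+D_Z(Y^{1,0})$. By \eqref{Y} and \eqref{key},
\[
\pi D_YZ=[Y,Z]_H+\sqrt{-1}\,r\,\theta(Y)Z .
\]
So the connection $\pi D-\sqrt{-1}\,r\theta$ satisfies \eqref{TW}. It preserves the Levi form because $r\theta$ is real. It is therefore $\nabla$.

We can now read off the diagonal of the connection matrix of $D$ in our frame. The entries for $Z_1,\dots,Z_{n-1}$ add up to $\gamma+\sqrt{-1}\,(n-1)r\theta$. The entry for $E$ is $\sqrt{-1}\,r\theta$, by \eqref{key} and \eqref{Y}. The entry for $\xi$ is $\langle D\xi,E\rangle=0$. The trace is thus
\[
\gamma+\sqrt{-1}\,n\,r\theta .
\]
In the coordinate frame the trace is $\partial\log J|_\Sigma$, and a change of frame alters it by a closed form. The form $\partial\log J$ is closed in $\Omega$, since $\tilde g$ is Ricci-flat, and it is continuous on $\overline\Omega$. So its restriction to $\Sigma$ is closed too. Consequently, for $Z,W\in H$,
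\[
d\gamma(Z,\overline W)=-\sqrt{-1}\,n\,r\,d\theta(Z,\overline W)=n\,r\,\langle Z,W\rangle .
\]
Taking the trace over $H$ finishes the proof.
\end{proof}

\begin{remark}
Cramer's rule gives $r=\det[\rho_{i\bar j}]/J$, so Lemma \ref{bdry} recovers the case of the Li--Luk formula \cite{LL} that is used in \cite{LW}. For the unit ball with $\rho=|z|^2-1$, the cone is flat, $r\equiv1$ and $\mathcal{R}_\theta=n(n-1)$.
\end{remark}

\section{The bottom of the spectrum}

We can now prove the theorem of Li and Wang.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{C}^n$, $n\geq2$, be a smoothly bounded strictly pseudoconvex domain. Let $\rho\in C^3(\overline\Omega)$ be a defining function such that $u=-\log(-\rho)$ is strictly plurisubharmonic and the metric $g$ with K\"ahler form $\sqrt{-1}\,\partial\bar\partial u$ is Einstein. If the contact form $\theta=\sqrt{-1}\,\bar\partial\rho$ satisfies $\mathcal{R}_\theta\geq0$ on $\partial\Omega$, then $\lambda_0(\Omega,g)=n^2/2$.
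\end{theorem}

\begin{proof}
By the three lemmas, the function $r\in C(\overline\Omega)$ is superharmonic in $\Omega$ and nonnegative on $\Sigma$. The minimum principle gives $r\geq0$. By \eqref{r} and the definition of $g$,
\[
|\nabla u|^2\leq2,\qquad \Delta u=2n .
\]
The rest is standard; compare McKean \cite{Mc} and Li--Tran \cite{LT}. For $f\in C^1_c(\Omega)$,
\[
2n\int f^2=\int f^2\Delta u=-2\int f\,g(\nabla f,\nabla u)\leq2\sqrt2\,\|f\|_{L^2}\|\nabla f\|_{L^2}.
\]
Hence $\lambda_0\geq n^2/2$.

For the opposite inequality, take $f=(-\rho)^\alpha=e^{-\alpha u}$ with $\alpha>n/2$. The volume form of $g$ is a constant times $J(-\rho)^{-n-1}$ times Lebesgue measure, so $f\in L^2$. Moreover $|\nabla f|^2\leq2\alpha^2f^2$. The functions $\max(f-\varepsilon,0)$ are Lipschitz with compact support, so
\[
\lambda_0\int\max(f-\varepsilon,0)^2\leq2\alpha^2\int f^2 .
\]
Letting $\varepsilon\to0$ and then $\alpha\to n/2$ gives $\lambda_0\leq n^2/2$.
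\end{proof}

\begin{remark}
The proof in \cite{LW} works with the normalization $J=1$. The Einstein condition alone makes $\log J$ pluriharmonic, and we have used nothing more.
\end{remark}

\begin{remark}
Li and Wang note that the Einstein condition can be weakened to $\Ric\geq-(n+1)g$ together with $g^{i\bar j}R_{i\bar j}+n(n+1)=O(\rho^2)$. Our proof covers this case as well. The tensor $\widetilde{\Ric}$ is the pullback of $\Ric+(n+1)g$, so $0\leq\widetilde{\Ric}\leq C\rho^2g$. The first inequality suffices for Lemma \ref{super}. By the second, $d(\partial\log J)$ is $O(\rho)$ on the complex tangent spaces of the level sets of $\rho$. It therefore vanishes on $H\times\overline H$ in the limit, which suffices for Lemma \ref{bdry}.
\end{remark}

\end{document}
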